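\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{booktabs}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{\mathcal O}
\newcommand{\size}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\prob}{\mathcal P}
\DeclareMathOperator{\expect}{\mathbb E}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lev}{lev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the optimal space bound\\ for mergeable cardinality estimation}
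\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2023 Karayel (arXiv:2307.00985) showed that the number of distinct elements in a stream over a universe of size $n$ can be estimated, with relative error $\eps$ and failure probability $\delta$, by a mergeable and history-independent data structure of $\bigo(\eps^{-2}\ln(\delta^{-1})+\ln n)$ bits, random seed included. His proof uses two nested expander walks, a deviation bound for unbounded functions along such walks, and a balls-and-bins analysis under limited independence. This work proves the same theorem without these three ingredients. Each register of the new sketch is the maximum of $\bigo(\eps^{-1})$ crude estimators drawn from a small pool, so that two terms of inclusion--exclusion determine its distribution accurately enough. One moment inequality then controls both the cut-off level and the error, and the textbook median along an expander walk finishes the proof.
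\end{abstract}

\section{Introduction}
In 1985 Flajolet and Martin~\cite{fm} discovered that the size of the set $A=\{a_1,a_2,\ldots\}$ of elements occurring in a stream can be estimated from the rarest bit patterns among their hash values. They assumed fully random hash functions. Alon et al.~\cite{ams} showed that pairwise independence gives a constant-factor estimate. Later work asked how many bits, counting those that describe the hash functions, are needed for an estimate $Y$ with
\begin{equation}\label{eq:goal}
  \prob\left(\size{Y-\size{A}}\leq\eps\size{A}\right)\geq 1-\delta
\end{equation}
on every input from a universe of size $n$. After improvements by Bar-Yossef et al.~\cite{bjkst} and Kane et al.~\cite{knw}, B\l{}asiok~\cite{blasiok} reached the optimal bound $\bigo(\eps^{-2}\ln(\delta^{-1})+\ln n)$ for sequential streams.

In 2023 Karayel~\cite[Thm.~7.1]{karayel} attained this bound with a sketch that can be \emph{merged}: processes that share a seed can summarize arbitrary, possibly overlapping, parts of the input and combine their summaries in any order. To our knowledge, his is so far the only proof of this result. Recent work on compact mergeable sketches, such as that of Karppa~\cite{karppa} and Jiang et al.~\cite{jwy}, assumes fully random hashing and so does not have to pay for the seed.

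\begin{table}[h]
\centering
\begin{tabular}{l l l}
\toprule
Year, Author & Pseudo-random objects besides hash families & Merge \\
\midrule
2020, B\l{}asiok & expander walks, an extractor-based sampler & No \\
2023, Karayel & an expander walk on a space of expander walks & Yes \\
This work & one expander walk & Yes \\
\bottomrule
\end{tabular}
\caption{Algorithms using $\bigo(\eps^{-2}\ln(\delta^{-1})+\ln n)$ bits.}
\label{tab:algorithms}
\end{table}

This work gives a short proof of Karayel's theorem (Theorem~\ref{th:main} below; see also Table~\ref{tab:algorithms}). As in the original, the construction is explicit, the space bound holds in the worst case, and the state depends only on the seed and the set $A$. The main idea is to build each register as a maximum of independent estimators, instead of distributing the stream over bins. This has three consequences:
\begin{itemize}
\item Each hash function applied to stream elements only needs pairwise independence, and there is no balls-and-bins analysis.
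\item One tail inequality serves for both the compression and the accuracy. The expander is used only to take a median at the very end.
\item The estimate is read off at the level where the sketch is cut off. No second threshold is needed, and small sets and large $\delta$ need no separate treatment.
\end{itemize}
Apart from elementary probability and linear algebra, the only result used without proof is the eigenvalue bound for the Margulis--Gabber--Galil graph. The price is a slower, though still polynomial, insertion time.

Section~\ref{sec:background} explains which ideas are inherited and what has been changed. Sections~\ref{sec:notation} to~\ref{sec:explicit} collect the standard tools. The sketch is analyzed in Section~\ref{sec:alg} and amplified in Section~\ref{sec:ext}. Section~\ref{sec:runtime} comments on optimality and runtime.

\section{Background\label{sec:background}}
Give every element a random \emph{level} that exceeds $t$ with probability $2^{-t}$, and let $Z$ be the largest level in $A$. With independent levels, $\prob(Z\leq t)=(1-2^{-t})^{\size{A}}$, so $\size{A}$ can be recovered from this probability at a suitable $t$. This principle underlies the second algorithm of Bar-Yossef et al.~\cite{bjkst} and is closely related to the linear counting of Whang et al.~\cite{whang}. The space-optimal algorithms~\cite{knw,blasiok,karayel} split the stream into $\bigo(\eps^{-2})$ bins and keep the largest level in each. They must then control the number of occupied bins under a composition of hash functions of limited independence, which Kane et al.\ do by polynomial approximation.

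We proceed differently. If the levels are only pairwise independent and $\mu=\size{A}2^{-t}$, then $\prob(Z>t)$ still lies between $\mu-\mu^2/2$ and $\mu$. For $\mu\approx\eps$ this is precise enough, but the event is too rare to be worth a register. We therefore let a register be the maximum of $r\approx\eps^{-1}$ independent copies of $Z$. It is at most $t$ with probability $e^{-r\mu}\pm\bigo(\eps)$, and now $r\mu$ is a constant.

A fresh copy of $Z$ costs $\Theta(\ln n)$ random bits, which is too much. So we first generate a small, pairwise independent \emph{pool} of copies and let the registers draw from it. Each draw then costs only an index into the pool. Sampling from a sample is a known device: see Bellare and Rompel~\cite{br} and, more recently, Xun and Zuckerman~\cite{xz}. B\l{}asiok~\cite{blasiok} applied it to the present problem with a pool obtained from an extractor. Here the pairwise independent sampler of Chor and Goldreich~\cite{cg} is enough.

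To save space, Kane et al.\ store only the amount by which each register exceeds a common \emph{cut-off level}. Karayel saw that the sketch becomes history-independent if this level is the smallest one at which the table fits into memory. We adopt his rule and, in substance, his argument for it. We use it with a unary code and a tight budget. This forces the cut-off into a window of four levels, each of which is suitable for estimation.

We also keep Karayel's overall plan, in which an inner algorithm with a single cut-off level is repeated along an expander walk. Every repetition spends about $\ln\ln n$ bits on its cut-off, so its table should be at least that large and its failure probability correspondingly small. To achieve this he builds the inner algorithm from a second walk and a second median, for which he proves a deviation bound for unbounded functions~\cite[Lem.~4.5]{karayel}. Our inner algorithm is a single row of $kr^2$ registers that are $k$-wise independent given the pool, and a $k$-th moment bound shows that it fails with probability at most $2^{-k}$.

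\section{Notation and Preliminaries\label{sec:notation}}
We write $\mathbb N=\{0,1,\ldots\}$, $[n]=\{0,\ldots,n-1\}$, $\ld=\log_2$ and $x_+=\max(x,0)$. Logarithms inside $\bigo(\cdot)$ are read as being at least $1$, and implied constants are absolute.\footnote{This convention is also implicit in~\cite{karayel}, where the table has at least $\eps^{-2}$ entries however close $\delta$ is to $1$.} The set $[2^d]$ is identified with the strings of $d$ bits and with the field $\mathrm{GF}(2^d)$.

Graphs are undirected and regular; loops and multiple edges are permitted. Let $T$ be the transition matrix of the random walk on a graph with vertex set $V$, and let $J$ be the matrix with all entries $\size{V}^{-1}$. The graph is a \emph{$\lambda$-expander} if $\norm{T-J}\leq\lambda$ in the spectral norm. Since $TJ=JT=J^2=J$, we have $T^i-J=(T-J)^i$ for $i\geq1$. Thus the $i$-th power of a $\lambda$-expander is a $\lambda^i$-expander.

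\section{Tail estimates for Limited Independence and Expander Walks\label{sec:tails}}
Both lemmas of this section are standard, and the proofs are included for completeness. The first is the moment method for limited independence~\cite{br,sss}, applied to variables with geometric tails.

\begin{lemma}\label{le:moment}
Let $r\geq1$ be an integer, $k\geq2$ even and $b=kr^2$. Let $Y_0,\ldots,Y_{b-1}$ be $k$-wise independent random variables with values in $\mathbb N$, such that $\prob(Y_j>i)\leq(3/4)^i$ for all $i\in\mathbb N$. Then
\[
  \prob\left(\Big\lvert\frac1b\sum_{j\in[b]}(Y_j-\expect Y_j)\Big\rvert\geq\frac{87}{r}\right)\leq4^{-k}.
\]
\end{lemma}
\begin{proof}
Put $U_j:=Y_j/8$ and $S:=r^{-1}\sum_j(U_j-\expect U_j)$. Since $e^{1/8}\leq8/7$,
\[
  \expect e^{U_j}\leq\expect(8/7)^{Y_j}=1+\frac17\sum_{i\geq0}(8/7)^i\prob(Y_j>i)\leq2.
\]
For $u\geq0$ and $\size{\theta}\leq1$ the exponential series gives $e^{\theta u}\leq1+\theta u+\theta^2(e^u-1)$. Hence
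\[
  \expect e^{\theta U_j}\leq1+\theta\expect U_j+\theta^2\leq\exp(\theta\expect U_j+\theta^2).
\]
Every monomial of $S^k$ involves at most $k$ of the variables, so to bound $\expect S^k$ we may take them to be fully independent. Then $\theta=\pm1/r$ gives $\expect e^{\pm S}\leq e^{b/r^2}=e^k$, and so $\expect S^k\leq k!\expect\cosh S\leq(ek)^k$. By Markov's inequality, $\prob(\size{S}\geq4ek)\leq4^{-k}$. The average in the statement equals $8S/(kr)$, and $32e<87$.
\end{proof}

The second is error reduction by expander walks, which goes back to Ajtai et al.~\cite{aks}; see also~\cite[\S3]{hlw}. Bellare et al.~\cite{bgg} used it for medians.

\begin{lemma}\label{le:walk}
Let $k\geq6$, and let $v_0,\ldots,v_{m-1}$ be a random walk with uniform start on a $2^{-k}$-expander with vertex set $V$. If $W\subseteq V$ has density at most $2^{-k}$, then
\[
  \prob\left(v_i\in W\text{ for at least }m/2\text{ indices }i\right)\leq2^{-km/4}.
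\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto the coordinates in $W$, and $u$ the unit vector with all entries $\size{V}^{-1/2}$. Then $\norm{\Pi J\Pi}=\norm{\Pi u}^2=\size{W}/\size{V}\leq2^{-k}$. Hence $\norm{\Pi T^i\Pi}\leq\norm{\Pi J\Pi}+\norm{T^i-J}\leq2^{1-k}$ for $i\geq1$. The probability that the walk is in $W$ at given times $i_1<\cdots<i_g$ is therefore
\[
  (\Pi u)^{\top}(\Pi T^{i_2-i_1}\Pi)\cdots(\Pi T^{i_g-i_{g-1}}\Pi)(\Pi u)\leq2^{(1-k)g}.
\]
Summing over the at most $2^m$ sets of $g=\ceil{m/2}$ times gives at most $2^{(3-k)m/2}\leq2^{-km/4}$.
\end{proof}

\section{Explicit Pseudo-random Constructions\label{sec:explicit}}
\subsection{Expander Graphs\label{sec:expander}}
The Margulis--Gabber--Galil graph on $\mathbb Z_M\times\mathbb Z_M$ joins $(x,y)$ to the eight vertices
\[
  (x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).
\]
For every $M$ it is a $(5\sqrt2/8)$-expander~\cite{gg,jm}, \cite[Thm.~8.2]{hlw}. Let $\ell$ be even and take $M=2^{\ell/2}$. As $(5\sqrt2/8)^6<1/2$, the $6k$-th power of this graph is a $2^{-k}$-expander on $\{0,1\}^\ell$. A random walk with $m$ vertices in it is described by $\ell+18k(m-1)$ uniform bits.

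\subsection{Hash Families\label{sec:hash}}
Let $\mathcal H_{\kappa,w}$ be the set of polynomials of degree less than $\kappa$ over $\mathrm{GF}(2^w)$. A member is described by $\kappa w$ bits. By interpolation, the values of a random member at any $\kappa$ distinct points are independent and uniform~\cite{wc}.

For a string $u$ of $d$ bits let $\lev(u)\in\{1,\ldots,d+1\}$ be one plus its number of leading zeros. The family $\mathcal F_d$ consists of the functions
\[
  f(x,y)=\lev\big((c_0+c_1y)+(c_2+c_3y)\,x\big),\qquad x,y\in\mathrm{GF}(2^d),
\]
where $c_0,\ldots,c_3\in\mathrm{GF}(2^d)$ are chosen uniformly and independently. For $y\neq y'$ the pairs $(c_0+c_1y,\,c_2+c_3y)$ and $(c_0+c_1y',\,c_2+c_3y')$ are independent and uniform. Consequently:
\begin{itemize}
\item[(F1)] The random functions $f(\cdot,y)$ are identically distributed and pairwise independent.
\item[(F2)] For fixed $y$ the values $f(x,y)$ are pairwise independent. For $t\in\mathbb N$, the probability of $f(x,y)>t$ is $2^{-t}$ if $t\leq d$, and $0$ otherwise.
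\end{itemize}

\section{The Algorithm\label{sec:alg}}
We use Karayel's interface. A \emph{cardinality estimation data structure} has four operations. The operation $\mathrm{init}$ draws a seed $\omega$, once, for all processes. The other three are deterministic: $\mathrm{single}$ turns an element of $[n]$ and the seed into a sketch, $\mathrm{merge}$ combines two sketches, and $\mathrm{estimate}$ maps a sketch to a number. The structure is \emph{history-independent} if there is a function $\tau$ with
\begin{equation}\label{eq:history}
  \mathrm{single}(x,\omega)=\tau(\omega,\{x\}),\qquad
  \mathrm{merge}(\tau(\omega,A),\tau(\omega,B))=\tau(\omega,A\cup B)
\end{equation}
for all $\omega$, all $x\in[n]$ and all non-empty $A,B\subseteq[n]$. Any sequence of operations involving exactly the elements of $A$ then ends in the sketch $\tau(\omega,A)$. The structure has \emph{relative accuracy} $\eps$ and \emph{failure probability} $\delta$ if $Y=\mathrm{estimate}(\tau(\omega,A))$ satisfies Eq.~\ref{eq:goal} for every non-empty $A\subseteq[n]$.

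This section presents the inner algorithm, which does not depend on $\delta$. Fix $n\geq2$ and $0<\eps<1$, and set
\begin{align*}
  r&:=\ceil{9000\,\eps^{-1}}, & k&:=6+2\ceil{r^{-2}\ld\ld n}, & b&:=kr^2,\\
  w&:=2k+\ceil{3\ld r}, & d&:=w+\ceil{\ld n}, & \Omega&:=\mathcal F_d\times\mathcal H_{kr,w}.
\end{align*}
Note that $k$ is even, that $2^w\geq4^kr^3\geq br$, and that $[n]$ and $[2^w]$ are subsets of $[2^d]$. For a seed $(f,h)\in\Omega$, the pool consists of the functions $f(\cdot,y)$ with $y\in[2^w]$, and $h$ selects $r$ of them for each of the $b$ registers. The registers of a non-empty set $A$ are
\[
  X_j(A):=\max\{f(a,h(jr+i))\mid a\in A,\ i\in[r]\},\qquad j\in[b].
\]
Algorithm~\ref{alg:main} stores a cut-off level $q$ and the table $D$ of the amounts by which the registers exceed it.

\begin{algorithm}[H]
\begin{algorithmic}
\Function{\textnormal{init}}{\,}
  \State \Return a uniformly random $(f,h)\in\Omega$
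\EndFunction
\Function{\textnormal{compress}}{$X$}
  \State $q\gets\min\{t\in\mathbb N\mid\sum_{j\in[b]}(X_j-t)_+\leq b\}$
  \State $D_j\gets(X_j-q)_+$ \textbf{for} $j\in[b]$
  \State \Return $(q,D)$
\EndFunction
\Function{\textnormal{single}}{$x,(f,h)$}
  \State $X_j\gets\max_{i\in[r]}f(x,h(jr+i))$ \textbf{for} $j\in[b]$
  \State \Return $\mathrm{compress}(X)$
\EndFunction
\Function{\textnormal{merge}}{$(q,D),(q',D')$}
  \State $X_j\gets\max(q+D_j,\,q'+D'_j)$ \textbf{for} $j\in[b]$
  \State \Return $\mathrm{compress}(X)$
\EndFunction
\Function{\textnormal{estimate}}{$(q,D)$}
  \State $z\gets b^{-1}\size{\{j\in[b]\mid D_j=0\}}$
  \State \Return $2^qr^{-1}\ln(1/z)$, or $0$ if $z=0$
\EndFunction
\end{algorithmic}
\caption{The inner algorithm}
\label{alg:main}
\end{algorithm}

\subsection{History-Independence}
\begin{lemma}\label{le:history}
Eq.~\ref{eq:history} holds with $\tau(\omega,A):=\mathrm{compress}(X(A))$.
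\end{lemma}
\begin{proof}
The claim about $\mathrm{single}$ holds by definition. Write $q(X)$ for the cut-off that $\mathrm{compress}$ chooses on input $X$. It is non-decreasing in every $X_j$. Let $X:=X(A\cup B)$, which is the entrywise maximum of $X(A)$ and $X(B)$. Then $q^*:=\max(q(X(A)),q(X(B)))\leq q(X)$.

Because $q+(x-q)_+=\max(x,q)$, the vector that $\mathrm{merge}$ compresses has the entries $X'_j=\max(X_j,q^*)$. For $t\geq q^*$, and in particular for $t=q(X)$, we have $(X'_j-t)_+=(X_j-t)_+$. Hence $q(X')\leq q(X)$, and monotonicity gives equality. So $X'$ and $X$ yield the same cut-off and the same table.
\end{proof}

\subsection{Overall Proof}
\begin{theorem}\label{th:inner}
Algorithm~\ref{alg:main} has relative accuracy $\eps$ and failure probability $2^{-k}$.
\end{theorem}
The proof has two steps. For most $f$, each register has nearly the ideal distribution (Lemma~\ref{le:pool}). For such an $f$ and most $h$, the table reflects this distribution (Subsection~\ref{sec:accuracy}).

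Fix a non-empty $A\subseteq[n]$, abbreviate $X_j:=X_j(A)$, and put
\[
  \alpha_t:=r\size{A}2^{-t},\qquad s:=\floor{\ld(r\size{A})}.
\]
Then $1\leq\alpha_s<2$ and $0\leq s\leq d-3$. We write $\prob_h$ and $\expect_h$ when $f$ is fixed and only $h$ is random.

\begin{lemma}\label{le:pool}
With probability at least $1-18\cdot4^{-k}$ over $f$, the following hold for all $j\in[b]$:
\begin{align}
  \size{\prob_h(X_j\leq t)-e^{-\alpha_t}}&\leq3/r && \text{for }s\leq t\leq s+3,\label{eq:bulk}\\
  \prob_h(X_j>s+3+i)&\leq2^{-i-2}+r^{-1}(3/4)^i && \text{for }i\in\mathbb N.\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
For $y\in[2^w]$ let $Z_y:=\max_{a\in A}f(a,y)$. By (F1) these variables are identically distributed and pairwise independent. Let $\pi_t:=\prob(Z_y>t)$, and let $p_t$ be the fraction of $y\in[2^w]$ with $Z_y>t$. Then $p_t$ has mean $\pi_t$ and variance at most $2^{-w}\pi_t$. By (F2) and the union bound, $\pi_t\leq\alpha_t/r$, so $\pi_{s+i}\leq2^{1-i}/r$. By Chebyshev's inequality,
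\begin{equation}\label{eq:pool}
  \size{p_{s+i}-\pi_{s+i}}\leq r^{-2}(3/4)^i\quad\text{for all }i\in\mathbb N,
\end{equation}
except with probability at most
\[
  \sum_{i\geq0}2^{-w}\,\frac{2^{1-i}}{r}\,r^4\left(\frac{16}{9}\right)^i=18\,r^3\,2^{-w}\leq18\cdot4^{-k}.
\]

Fix an $f$ satisfying Eq.~\ref{eq:pool}. The register $X_j$ is the maximum of $Z_y$ over $r$ independent uniform indices $y$, so $\prob_h(X_j\leq t)=(1-p_t)^r$. In particular
\[
  \prob_h(X_j>s+3+i)\leq r\,p_{s+3+i}\leq2^{-i-2}+r^{-1}(3/4)^{i+3},
\]
which implies Eq.~\ref{eq:tail}.

Now let $s\leq t\leq s+3$ and $\mu:=\size{A}2^{-t}=\alpha_t/r\leq2/r$. As $t\leq d$, two terms of inclusion--exclusion and (F2) give $\mu-\mu^2/2\leq\pi_t\leq\mu$. The number $1-e^{-\mu}$ lies in the same interval, whose length is at most $2r^{-2}$. With Eq.~\ref{eq:pool} this gives $\size{(1-p_t)-e^{-\mu}}\leq3r^{-2}$. Eq.~\ref{eq:bulk} follows, because $x\mapsto x^r$ is $r$-Lipschitz on $[0,1]$.
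\end{proof}

\subsection{Cut-off Level and Accuracy\label{sec:accuracy}}
\begin{proof}[Proof of Theorem~\ref{th:inner}]
Fix an $f$ satisfying Eq.~\ref{eq:bulk} and~\ref{eq:tail}. Distinct registers evaluate $h$ on disjoint sets of $r$ points, and $h$ is $kr$-wise independent. So the registers are $k$-wise independent.

We apply Lemma~\ref{le:moment} five times: to the indicators of $X_j\leq t$ for each $t\in\{s,\ldots,s+3\}$, and to the variables $Y_j:=(X_j-s-3)_+$. Indicators satisfy its tail condition trivially. The $Y_j$ satisfy it by Eq.~\ref{eq:tail}, and summing that inequality over $i$ gives $\expect_hY_j\leq1/2+4/r$. Let $z_t$ be the fraction of registers with $X_j\leq t$. With probability at least $1-5\cdot4^{-k}$ over $h$ we obtain
\begin{align}
  \size{z_t-e^{-\alpha_t}}&\leq\frac{90}{r}\leq\frac{\eps}{100}\qquad\text{for }s\leq t\leq s+3,\label{eq:fractions}\\
  \frac1b\sum_{j\in[b]}(X_j-s-3)_+&\leq\frac12+\frac{91}{r}\leq1.\label{eq:fits}
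\end{align}
It remains to see that these inequalities imply an accurate estimate, since the total failure probability is then at most $23\cdot4^{-k}\leq2^{-k}$.

Let $q$ be the cut-off of $\tau(\omega,A)$. By Eq.~\ref{eq:fits}, $q\leq s+3$. By Eq.~\ref{eq:fractions}, $z_s\leq e^{-1}+1/100<1/2$, so more than $b/2$ registers are at least $s+1$. For $t<s$, each of them contributes at least $2$ to $\sum_j(X_j-t)_+$, and this sum exceeds $b$. Hence $s\leq q\leq s+3$.

Thus Eq.~\ref{eq:fractions} applies at $t=q$, and $1/8\leq\alpha_q<2$. Both $z_q$ and $e^{-\alpha_q}$ are at least $e^{-2}-1/100>1/8$, and the logarithm is $8$-Lipschitz on $[1/8,\infty)$. Therefore
\[
  \size{\ln(1/z_q)-\alpha_q}\leq\frac{8\eps}{100}<\eps\alpha_q.
\]
The algorithm returns $2^qr^{-1}\ln(1/z_q)$, while $2^qr^{-1}\alpha_q=\size{A}$. So its error is less than $\eps\size{A}$.
\end{proof}

\subsection{Space Usage\label{sec:space}}
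The choice of the parameters gives
\[
  2\ld\ld n\leq b\leq8r^2+2\ld\ld n,\qquad w+2\leq kr\leq8r+2\ld\ld n.
\]
Write each table entry as $D_j$ ones followed by a zero. Since $\sum_jD_j\leq b$, this takes at most $2b$ bits. No register exceeds $d+1$, so $q\leq d$. As $d+1\leq w+2+\ld n\leq b+2^{b/2}\leq2^b$, the cut-off fits into $b$ bits. Every sketch therefore fits into $3b$ bits.

The seed is a uniform bit string of the even length
\[
  \ell:=4d+krw\leq4\ceil{\ld n}+4kr+(kr)^2.
\]
Because $(\ld\ld n)^2\in\bigo(\ln n)$, both $b$ and $\ell$ are in $\bigo(\eps^{-2}+\ln n)$.

\section{Extension to small failure probabilities\label{sec:ext}}
\begin{theorem}[{Karayel~\cite[Thm.~7.1]{karayel}}]\label{th:main}
For all $n\geq1$ and $\eps,\delta\in(0,1)$, the universe $[n]$ admits an explicit, history-independent cardinality estimation data structure with relative accuracy $\eps$ and failure probability $\delta$, whose seed and sketch together occupy
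\[
  \bigo(\eps^{-2}\ln(\delta^{-1})+\ln n)
\]
bits for every input and every seed.
\end{theorem}
\begin{proof}
Enlarging the universe if necessary, assume $n\geq2$. Take the parameters of Section~\ref{sec:alg} and let $m:=\ceil{4k^{-1}\ld(\delta^{-1})}$. The new seed is a random walk $\omega_0,\ldots,\omega_{m-1}$ in the $2^{-k}$-expander of Subsection~\ref{sec:expander} on $\Omega=\{0,1\}^\ell$. We run $m$ copies of Algorithm~\ref{alg:main} with these seeds. The operations $\mathrm{single}$ and $\mathrm{merge}$ act on each copy separately, and $\mathrm{estimate}$ returns a median of the $m$ estimates. By Lemma~\ref{le:history} this structure is history-independent.

Fix a non-empty $A$, and let $W\subseteq\Omega$ be the set of seeds for which the inner estimate differs from $\size{A}$ by more than $\eps\size{A}$. By Theorem~\ref{th:inner} its density is at most $2^{-k}$. The median can be inaccurate only if $\omega_i\in W$ for at least $m/2$ indices. By Lemma~\ref{le:walk} this has probability at most $2^{-km/4}\leq\delta$.

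Finally, $18k\leq b$ and $bm\leq4r^2\ld(\delta^{-1})+b$. By Subsection~\ref{sec:space} the total number of bits is at most
\[
  3bm+\ell+18km\leq16r^2\ld(\delta^{-1})+4b+\ell\in\bigo(\eps^{-2}\ln(\delta^{-1})+\ln n).\qedhere
\]
\end{proof}

\section{Optimality and Runtime\label{sec:runtime}}
Merging in one element at a time turns the data structure into a sequential streaming algorithm. The lower bounds of Alon et al.~\cite{ams} and of Jayram and Woodruff~\cite{jw} therefore apply, and they match Theorem~\ref{th:main} in the range of parameters they cover. The distributed setting is discussed in~\cite[\S8]{karayel}.

In each copy, $\mathrm{single}$ evaluates $f$ and $h$ at $br$ points, which takes $\bigo(b^2)$ field operations by Horner's rule. The function $\mathrm{compress}$ finds the cut-off by binary search with $\bigo(b\ln d)$ integer operations. Its argument need not be stored, since every entry can be recomputed when it is needed. The function $\mathrm{estimate}$ counts zeros and takes one logarithm, and a step in the Margulis--Gabber--Galil graph is a few additions. All operations thus run in time polynomial in the space bound. Karayel~\cite[\S9]{karayel} shows in addition that his operations need only a linear number of word operations. Our $\mathrm{single}$ does not match this.

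\section{Conclusion}
The optimal space bound for mergeable cardinality estimation follows from Chebyshev's inequality for the pool, one moment bound for the registers, and standard error reduction. The reason is that the seed can afford about $\eps^{-1}$-wise independence on the small set of pool indices, although it cannot afford this on the universe. That much independence gives the distribution of a register the product form $(1-p_t)^r$.

Karayel~\cite[\S10]{karayel} asked whether his two expander stages could be reduced to one. For cardinality estimation, one stage is enough. The general tail inequality for single-stage walks that he formulates there is not settled by our argument, which avoids the need for it. It would also be interesting to know whether an equally short analysis is compatible with linear insertion time.

\end{document}
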